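\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\OO{{\mathcal O}}
\def\CA{{\mathcal A}}
\def\CF{{\mathcal F}}
\def\CG{{\mathcal G}}
\def\CH{{\mathcal H}}
\def\CP{{\mathcal P}}
\def\CQ{{\mathcal Q}}
\def\CW{{\mathcal W}}
\def\CX{{\mathcal X}}
\def\CZ{{\mathcal Z}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\def\oK{{\overline K}}
\def\oX{{\overline X}}
\def\oz{{\overline z}}
\newcommand{\trop}{\operatorname{Trop}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\et}{\text{\rm\'et}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
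\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Tropical Varieties with Singular Degenerations]{Weight Zero Cohomology and Tropical Varieties with Singular Initial Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helm and Katz identified the cohomology of the parameterizing complex $\Gamma_X$ of a sch\"on variety $X$ with the weight zero part of the \'etale cohomology of $X$. We extend this comparison to arbitrary subvarieties of tori, in equal or mixed characteristic. It is an isomorphism if the initial degenerations of $X$ have rational (or $F$-rational) singularities. In general it is an isomorphism in degrees below the codimension of the points where this fails, and it is injective in all degrees if the initial degenerations are regular in codimension one. Both codimension bounds are optimal. We also prove injectivity for $\trop(X)$ itself under a combinatorial hypothesis, and bound Betti numbers, with the best constant, without assuming the weight-monodromy conjecture.
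\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the fraction field of a discrete valuation ring $\OO$ with residue field $k$, and let $X$ be a $d$-dimensional subvariety of the torus $T=\GG_m^n$ over $K$. Each point $w$ of the polyhedral complex $\trop(X)$ determines an initial degeneration $\ini_w X$, and $X$ is called \emph{sch\"on} if all of these are smooth. One would like to know how much of the cohomology of $X$ can be seen in $\trop(X)$. Following work of Hacking \cite{Ha} on constant coefficients and of Speyer on curves, Helm and Katz attached to a sch\"on variety a complex $\Gamma_X$, finite over $\trop(X)$, and proved \cite[Theorem 6.1]{HK} that
\[
H^r(\Gamma_X,\QQ_l)\cong W_0H^r_{\et}(X_{\oK},\QQ_l).
\]
Gubler, Rabinoff and Werner \cite{GRW2} later showed that for sch\"on $X$ the complex $\Gamma_X$ is a deformation retract of the Berkovich space $X^{\an}$, which links this isomorphism to a theorem of Berkovich \cite{Be4}.

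A single node on one initial degeneration puts $X$ outside the scope of these theorems. In this paper we drop the sch\"on hypothesis. We define $\Gamma_X$ for every $X$, as the space of connected components of the fibers of the tropicalization map on the normalization of $X$. There is then a natural map
\[
\theta^r\colon H^r(\Gamma_X,\QQ_l)\longrightarrow W_0H^r_{\et}(X^{\sm}_{\oK},\QQ_l),
\]
whose target is unchanged if the smooth locus $X^{\sm}$ is replaced by any smooth variety birational to $X$. Let $c(X)$ be the least codimension of a point at which some $\ini_w X$ does not have rational singularities; when $\chr k>0$, ``rational'' means $F$-rational. Thus $c(X)=\infty$ for sch\"on $X$, and also when the initial degenerations have, for example, toric singularities or ordinary double points of dimension at least two. The inequality $c(X)\geq 2$ says that they are regular in codimension one.

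Our main result, Theorem~\ref{thm:main}, states that \emph{$\theta^r$ is an isomorphism for $r<c(X)$ and is injective for $r=c(X)$, and that it is injective for every $r$ as soon as $c(X)\geq 2$.} In particular the theorem of Helm and Katz holds whenever the initial degenerations have rational singularities.

One might hope that $\theta^r$ is always an isomorphism, or at least always injective. Both hopes are false, even for smooth $X$. For each finite $c\geq 1$, Example~\ref{ex:surj} has $c(X)=c$ and $\theta^c$ not surjective. Example~\ref{ex:inj} has $c(X)=1$ and $\theta^2$ not injective. So neither bound in the theorem can be improved.

We also treat $\trop(X)$ itself. Call it \emph{locally irreducible} if each of its star fans carries only one balanced weighting up to scalars; tropical manifolds are examples. Theorem~\ref{thm:trop} shows that in this case $H^r(\trop(X),\QQ_l)$ injects into the weight zero cohomology for all $r$. The initial degenerations may be reducible and nonreduced. Injectivity was known when every point has multiplicity one, because tropicalization then has a continuous section \cite{GRW1}.

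Assuming the weight-monodromy conjecture, Helm and Katz deduced that
\[
b_r(\Gamma_X)\leq \frac{1}{r+1}\,b_r(X).
\]
Corollary~\ref{cor:bound} proves this unconditionally whenever $c(X)\geq 2$, with any smooth birational model on the right, and gives the same bound for a locally irreducible $\trop(X)$. Example~\ref{ex:sharp} shows that the constant is optimal for every $r$.

The main tool is a finite complex that computes the cohomology of a fiber of the tropicalization map, with a summand $M_z$ in degree $e$ for each point $z$ of codimension $e$ on the initial degeneration (Theorem~\ref{thm:cousin}). It is a Cousin complex, and like Hacking's theorem it rests on a form of Artin vanishing. We then show that $M_z=0$ at a rational singularity of positive codimension (Theorem~\ref{thm:rational}). In both steps a cyclic cover moves a local class onto a projective semistable scheme, where global theorems detect it. In mixed characteristic the second step uses Bhatt's vanishing theorem for absolute integral closures \cite{Bh,BM}.

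In equal characteristic, Theorem~\ref{thm:rational} is close to known results. Over $\CC$, rational singularities have rationally acyclic dual complexes \cite{ABW}, and mildly singular degenerations are studied in \cite{dFKX,NX,KLSV}. In characteristic $p$, Baudin \cite{Ba} proved that $F$-rational singularities are $\QQ_p$-rational, and we use his theorem. Among other related work, Katz and Stapledon \cite{KS} refine the results of \cite{HK} over $\CC$ by Hodge theory, and Hiatt, Simpson, Wang and Wu \cite{HSWW} extend Hacking's theorem under a hypothesis stronger than sch\"onness. Our results concern rational cohomology only, and we make no claim about homotopy types.

\section{Weight zero cohomology}\label{sec:weight}

As in \cite{HK}, we assume that the residue field is a purely inseparable extension of a finitely generated field, so that weights are defined, and we fix a prime $l\neq\chr k$. Our statements concern geometric fibers, so we may enlarge $\OO$. Call a discrete valuation ring \emph{admissible} if it is the strict henselization of a complete one whose residue field is the perfect closure of a finitely generated field. Such a ring is excellent and has algebraically closed residue field. Schemes of finite type over it descend to a finite extension of the complete ring, so weights and the alteration theorems of \cite{dJ} are available.

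From now on $\OO$ is admissible, with uniformizer $\pi$, and we pass to finite extensions as needed. Varieties are geometrically integral. We write $C$ for the completion of $\oK$, and $V^{\an}$ for the topological space underlying the Berkovich analytification of $V_C$. Cohomology of topological spaces is sheaf cohomology.

\begin{lemma}\label{lemma:transfer}
Let $P$ be a smooth variety, or the quotient of a smooth quasi-projective variety by a finite group.
\begin{enumerate}
\item If $j\colon U\to P$ is a dense open subset, then $\QQ\cong Rj_*\QQ$ on $P^{\an}$.
\item If $g\colon W\to P$ is an alteration, then $\QQ\to Rg_*\QQ$ has a left inverse on $P^{\an}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), taking invariants reduces us to smooth $P$. After stratifying, we may assume that $D=P\setminus U$ is smooth, of codimension $m$. Zariski locally, $P$ and $D\times\AA^m$ have a common \'etale neighborhood of $D$, so their analytifications are locally isomorphic along $D^{\an}$ \cite[3.4.1]{Be2}. If $A\subset D^{\an}$ is affinoid and $B$ is a closed polydisc, the standard contraction of $B$ retracts both $A\times B$ and $A\times(B\setminus 0)$ onto the Gauss section over $A$. This proves (1).

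For (2), choose $U$ over which $g$ is finite and flat. Summation over the fibers, weighted by local degrees, is a trace map $g_*\QQ\to\QQ$ on $U^{\an}$. By (1) it induces a map $Rg_*\QQ\to Rj_*\QQ=\QQ$, which is multiplication by $\deg g$ on $\QQ$.
\end{proof}

Let $\CZ$ be a projective strictly semistable $\OO$-scheme with generic fiber $Z$. Its dual complex $\Delta$ embeds in $Z^{\an}$ \cite{Be3}. A point $x$ of an open simplex reduces to the generic point of the corresponding stratum, and the residue field of $\CH(x)$ is purely transcendental over the function field of that stratum. The points that reduce into a given open subset of $\CZ_k$ form a compact set, which deformation retracts onto its intersection with $\Delta$. Since constant Zariski sheaves on the strata are flasque, we have
\[
H^r(\Delta,\ZZ)=H^r_{\mathrm{Zar}}(\CZ_k,\ZZ)=H^r(Z^{\an},\ZZ).
\]
We need to know that these classes survive in several cohomology theories.

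\begin{lemma}\label{lemma:survive}
Let $\delta\in H^r_{\mathrm{Zar}}(\CZ_k,\ZZ)$ have infinite order. Then so does its image in:
\begin{enumerate}
\item $H^r_{\et}(Z'_{\oK},\ZZ_l)$, for any dense open $Z'\subset Z$; in fact $H^r(\Delta,\QQ_l)$ maps isomorphically onto $W_0H^r_{\et}(Z'_{\oK},\QQ_l)$;
\item $H^r(\CZ_k,\OO_{\CZ_k})$, if $\chr k=0$;
\item $H^r_{\et}(Z_{\oK},\ZZ_p)$, if $\chr k=p>0$;
\item $\varprojlim_a H^r(\CZ,\OO_{\CZ}/p^a)$, if $\OO$ has mixed characteristic $(0,p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the weight spectral sequence and the Gysin sequence, as in \cite[5.3 and 6.1]{HK}. For (2) we may work over $\CC$, where $H^r(\Delta,\CC)=W_0H^r(\CZ_k,\CC)$ injects into $\Gr_F^0H^r(\CZ_k,\CC)=H^r(\CZ_k,\OO_{\CZ_k})$.

For (3) and (4) we may complete $\OO$. The bottom row of the $p$-adic weight spectral sequence is the cochain complex of $\Delta$, and this sequence degenerates at $E_2$ modulo torsion \cite{Na}. Hence $\delta$ has infinite order in the log crystalline cohomology of $\CZ_k$ over $W(k)$.

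In mixed characteristic, let $H$ be the $r$th $A_{\inf}$-cohomology group of $\CZ$, a module over $\Lambda=A_{\inf}$. In equal characteristic, let $H$ be the $r$th log crystalline cohomology group of $\CZ$ over $\Lambda=W(k)[[\pi]]$. In both cases $H[1/p]$ is free over $\Lambda[1/p]$. In the first case this is proved in \cite{CK}. In the second, $H[1/p]$ is a finite module over a principal ideal domain and is isomorphic to its Frobenius pullback \cite[2.24]{HyK}. This pullback multiplies the $W(k)[1/p]$-dimension of the torsion submodule by $p$, so there is no torsion.

The inclusion of constants sends $\delta$ to an element of $H[1/p]$, which is nonzero because its specialization over $W(k)[1/p]$ is nonzero. By freeness it stays nonzero over $\operatorname{Frac}\Lambda$. In mixed characteristic, $H\otimes\operatorname{Frac}\Lambda=H^r_{\et}(Z_{\oK},\ZZ_p)\otimes\operatorname{Frac}\Lambda$ by \cite{CK}. In equal characteristic, $H\otimes\operatorname{Frac}\Lambda$ embeds in $H^r_{\mathrm{crys}}(Z_{\oK})[1/p]$ by base change along the flat map $\Lambda\to W(\oK)$. In either case the resulting class comes from the image of $\delta$ in $H^r_{\et}(Z_{\oK},\ZZ_p)$, which proves (3).

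Finally, the group in (4) maps to the pro-\'etale cohomology $H^r(Z_C,\widehat{\OO})$. By \cite[Theorem 5.1]{Sc} this is $H^r_{\et}(Z_{\oK},\ZZ_p)\otimes C$, and $\delta$ maps to $\delta\otimes 1$. So (3) implies (4).
\end{proof}

We recover the following form of Berkovich's theorem \cite{Be4}.

\begin{cor}\label{cor:berk}
For a smooth variety $V$ we have $H^r(V^{\an},\QQ_l)\cong W_0H^r_{\et}(V_{\oK},\QQ_l)$, and both sides are birational invariants.
\end{cor}
\begin{proof}
Shrinking $V$ changes neither side, by Lemma~\ref{lemma:transfer} and the Gysin sequence. By \cite[6.5]{dJ} we may therefore assume that $V$ has a finite flat cover by some $Z'$ as in Lemma~\ref{lemma:survive}. The trace maps make the comparison map for $V$ a retract of the one for $Z'$, which is an isomorphism.
\end{proof}

\section{Local cohomology of a degeneration}\label{sec:local}

Let $\CX$ be a flat projective $\OO$-scheme whose generic fiber $\oX$ is a variety of dimension $d$, and let $Y$ be its special fiber. If $\chr K=0$, let $P\to\oX$ be a projective resolution of singularities. If $\chr K>0$, let $P\to\oX$ be a quasi-resolution: a generically purely inseparable alteration such that $P$ is the quotient of a smooth projective variety by a finite group \cite[7.3]{dJ}. For an open set $V\subset Y$, let $P_V\subset P^{\an}$ be the compact set of points that reduce into $V$.

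\begin{defn}
For a point $z\in Y$ with closure $\oz$, put
\[
M^i_z=\varinjlim_{V\ni z}H^i(P_V,P_{V\setminus\oz};\QQ).
\]
\end{defn}

We use two descriptions of these groups. The adic space of $P_C$ is the inverse limit of the special fibers of the flat projective models $\CP\to\CX$ of $P$ over finite extensions of $\OO$, and constant sheaves have the same cohomology on adic and Berkovich spaces \cite[\S2]{dJvdP}. Hence the groups $H^i(P_V,\QQ)$ are the hypercohomology of a complex of Zariski sheaves on $Y$, whose local cohomology at $z$ is $M^i_z$. Moreover, let $R=\OO_{\CX,z}$, with maximal ideal $\mm$, let $\CQ=\CP\times_{\CX}\Spec R$, and let $E\subset\CQ$ be the fiber over $z$. Then
\begin{equation}\label{eq:zar}
M^i_z=\varinjlim_{\CP}H^i_E(\CQ_k,\ZZ)\otimes\QQ,
\end{equation}
where the cohomology is taken in the Zariski topology.

Next, let $\CW\to\CP$ be a projective strictly semistable alteration, with dual complex $\Delta$. Let $\Delta^z\subset\Delta$ be the subcomplex of points whose reduction in $Y$ specializes to $z$, and let $\Delta_z\subset\Delta^z$ be the open set of points whose reduction is $z$. Lemma~\ref{lemma:transfer}(2) gives an injection
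\begin{equation}\label{eq:skel}
M^i_z\hookrightarrow H^i(\Delta^z,\Delta^z\setminus\Delta_z;\QQ)=H^i_c(\Delta_z,\QQ).
\end{equation}

We now explain how to turn a local class into a global one. Suppose we are given an admissible ring $\OO_1$ dominating $\OO$, with residue field $k_1$, together with:
\begin{itemize}
\item a projective strictly semistable $\OO_1$-scheme $\CZ$;
\item an open subset $\CZ^\circ\subset\CZ$ and a dominant $\OO$-morphism $h\colon\CZ^\circ\to\CP$;
\item a set $F\subset\CZ^\circ$ lying over $z$, which is closed in $\CZ$ and open in the preimage of $\oz$.
\end{itemize}
A class in $H^i_E(\CQ_k,\ZZ)$ extends over a neighborhood of $z$, with supports over $\oz$. Pull it back by $h$, take the component supported on $F$, regard this as a class on $\CZ_{k_1}$ by excision, and forget the supports. This defines
\[
\epsilon\colon H^i_E(\CQ_k,\ZZ)\to H^i(\CZ_{k_1},\ZZ).
\]
The same recipe applies to Zariski or \'etale complexes $\CF$ on $\CP_k$ and $\CG$ on $\CZ_{k_1}$ with a map $h^*\CF\to\CG$ over $\CZ^\circ$, and it is natural in these coefficients.

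\begin{prop}\label{prop:global}
If $\gamma\in H^i_E(\CQ_k,\ZZ)$ has nonzero image in $M^i_z$, then the data above can be chosen so that $\epsilon(\gamma)$ has infinite order.
\end{prop}
\begin{proof}
Fix $\CW$ as above. The points of $\Delta^z\setminus\Delta_z$ have finitely many reductions in $Y$, all of them nonmaximal primes of $R$. Choose $f\in 1+\mm$ with $f-1$ outside these primes. Then $f$ is nonconstant on each of the corresponding strata of $\CW_k$. For a large prime $\nu$ it is therefore not a $\nu$th power in their function fields, and so it is not a $\nu$th power in $\CH(x)$ for any $x\in\Delta^z\setminus\Delta_z$. Choose also $s_1,\dots,s_m\in R$ lifting a transcendence basis of $k(z)$ over $k$, and an affine neighborhood $\CA$ of $z$ in $\CX$ on which $f^{\pm1}$ and the $s_j$ are regular.

Let $\CW'$ be the finite \'etale cover $y^\nu=f$ of $\CW\times_{\CX}\CA$, and let $q\colon\Sigma\to\Delta^z$ be the preimage of $\Delta^z$ in the analytification of its generic fiber. Over $\Delta^z\setminus\Delta_z$ the map $q$ is bijective. Over $\Delta_z$ it has $\nu$ disjoint sheets, distinguished by the reduction of $y$. Let $\Sigma_z\cong\Delta_z$ be the sheet on which $|y-1|<1$. Writing $j\colon\Delta_z\to\Delta^z$, we have $q_*\QQ/\QQ=j_!(\QQ^\nu/\QQ)$. Hence the map $j_!\QQ\to q_*\QQ$ given by our sheet has a left inverse, and
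\[
H^i_c(\Sigma_z,\QQ)\to H^i(\Sigma,\QQ)
\]
is injective. By \eqref{eq:skel}, $\gamma$ thus defines a nonzero class $\gamma_\Sigma\in H^i(\Sigma,\QQ)$.

The map $s=(s_1,\dots,s_m)$ sends $\Sigma$ to the Gauss point $\xi$ of $\AA^m$. By completion and algebraic extension we find an admissible ring $\OO_1$ dominating $\OO[s]_{(\pi)}$, such that the completed algebraic closure of its fraction field is that of $\CH(\xi)$. Put $\CW_1=\CW'\times_{\AA^m_{\OO}}\Spec\OO_1$, and let $\Sigma_1$ be the preimage of $\Sigma$ in the analytification of its generic fiber. Then $\Sigma$ is the quotient of $\Sigma_1$ by a profinite Galois group \cite[1.3.6]{Be1}, so $\gamma_\Sigma$ remains nonzero on $\Sigma_1$.

The points of $\Sigma_1$ are Abhyankar points of maximal rank, so they lie over generic points of $\CW_1$. After a finite extension of $\OO_1$, choose a reduced irreducible component of $\CW_1$, with geometrically integral generic fiber, on whose part of $\Sigma_1$ the class is nonzero. By \cite[6.5]{dJ} this component has an alteration $\CZ^\circ$ which is open in a projective strictly semistable scheme $\CZ$. The alteration is finite and flat over the generic point. By the trace map, $\gamma_\Sigma$ is therefore still nonzero on the preimage $\widetilde\Sigma\subset Z^{\an}$ of $\Sigma_1$.

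Let $F\subset\CZ^\circ$ be the locus over $\oz$ where $y=1$. Since $y^\nu=1$ over $\oz$, it is open and closed in the preimage of $\oz$. The preimage of $\oz$ in $\CA\times_{\AA^m_{\OO}}\Spec\OO_1$ is the finite $k_1$-scheme $\Spec(k(z)\otimes_{k(s)}k_1)$. Hence $F$ lies over $z$ and is proper over $k_1$, so it is closed in $\CZ$. All points of $\widetilde\Sigma$ reduce to points of $\CZ^\circ$ over $\Spec R$, and those that reduce into $F$ are exactly those over $\Sigma_z$. The restriction of $\epsilon(\gamma)\in H^i(Z^{\an},\QQ)$ to $\widetilde\Sigma$ is therefore the pullback of $\gamma_\Sigma$, which is nonzero.
\end{proof}

\begin{thm}\label{thm:cousin}
If $z\in Y$ has codimension $e$, then $M^i_z=0$ for $i\neq e$. The space $M_z=M^e_z$ is finite dimensional, and is zero for all but finitely many $z$. For every open $V\subset Y$, the groups $H^*(P_V,\QQ)$ are the cohomology of a complex
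\begin{equation}\label{eq:cousin}
\bigoplus_{z\in V^{(0)}}M_z\to\bigoplus_{z\in V^{(1)}}M_z\to\dots\to\bigoplus_{z\in V^{(d)}}M_z,
\end{equation}
where $V^{(e)}$ is the set of points of codimension $e$.
\end{thm}
\begin{proof}
A simplex of $\Delta_z$ corresponds to a stratum that dominates $\oz$, so it has dimension at most $e$. Thus \eqref{eq:skel} gives the finiteness statements and the vanishing for $i>e$.

Let $i<e$, and suppose that $\gamma\in H^i_E(\CQ_k,\ZZ)$ is nonzero in $M^i_z$. Choose $\CZ$ as in Proposition~\ref{prop:global}. Let $U\subset P$ be a smooth dense open set such that $u\colon U\to\oX$ is quasi-finite, and let $Z'\subset Z$ be its preimage under $h$. Let $\CF$ be the restriction to $\CP_k$ of the derived direct image of $\ZZ/l^a$ from $U_{\oK}$, and define $\CG$ on $\CZ_{k_1}$ from $Z'$ in the same way.

By proper base change, the direct image of $\CF$ on $Y$ is the complex of nearby cycles $R\Psi Ru_*\ZZ/l^a$. Both $Ru_*$ and $R\Psi$ are left exact for the perverse $t$-structure \cite[\S4]{Il}, so this complex lies in perverse degrees $\geq d$. Its local cohomology at $z$ therefore vanishes in degrees below $e$, and so $H^i_E(\CQ_k,\CF)=0$. It follows that $\epsilon(\gamma)$ vanishes in $H^i(\CZ_{k_1},\CG)$, which is the geometric \'etale cohomology of $Z'$ with coefficients in $\ZZ/l^a$. As $a$ is arbitrary, this contradicts Lemma~\ref{lemma:survive}(1).

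The coniveau spectral sequence $E_1^{a,b}=\bigoplus_{z\in V^{(a)}}M_z^{a+b}\Rightarrow H^{a+b}(P_V,\QQ)$ now has a single nonzero row, which is \eqref{eq:cousin}.
\end{proof}

\section{Rational singularities}\label{sec:rational}

An excellent local ring $(A,\mm)$ of characteristic $p$ and dimension $e$ is \emph{$F$-rational} if it is a Cohen--Macaulay domain with the following property: whenever $\eta\in H^e_\mm(A)$ and $0\neq b\in A$ satisfy $b\Fr^j(\eta)=0$ for all $j\geq0$, we have $\eta=0$. Here $\Fr$ is the Frobenius; see \cite{Sm} and \cite[\S4]{HH}. If $e>0$, every element of $H^e_\mm(A)$ has a nonzero annihilator, and so
\begin{equation}\label{eq:fixed}
H^e_\mm(A)^{\Fr=1}=0.
\end{equation}
We call a point $z$ of $Y$ \emph{rational} if $\OO_{Y,z}$ has rational singularities when $\chr k=0$, or is $F$-rational when $\chr k>0$. Regular points are rational, and rational points are normal.

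\begin{thm}\label{thm:rational}
If $z\in Y$ is a rational point of codimension $e>0$ in this sense, then $M_z=0$.
\end{thm}
\begin{proof}
Suppose that $\gamma\in H^e_E(\CQ_k,\ZZ)$ is nonzero in $M_z$, and choose $\epsilon$ as in Proposition~\ref{prop:global}. We may replace $\gamma$ by a nonzero multiple. Put $A=R/\pi=\OO_{Y,z}$. Both $A$ and $R$ are normal and Cohen--Macaulay. There are three cases.

\smallskip\noindent\emph{Residue characteristic zero.}
Strictly semistable models are cofinal in \eqref{eq:zar} by \cite{KKMS}, so we may assume that $\CP$ is one. Rational singularities deform (\cite{El}; see \cite{Mu} for excellent rings), so $R\Gamma(\CQ,\OO_\CQ)=R$. Reducing modulo $\pi$ gives $R\Gamma(\CQ_k,\OO_{\CQ_k})=A$. The component $Y_0$ of $\CQ_k$ that dominates $\Spec A$ is a resolution, so also $R\Gamma(Y_0,\OO_{Y_0})=A$. Hence the restriction map
\[
H^e_E(\CQ_k,\OO_{\CQ_k})\to H^e_{E\cap Y_0}(Y_0,\OO_{Y_0})
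\]
is an isomorphism. The class $\gamma$ restricts to zero on $Y_0$, because $\ZZ$ is flasque on an irreducible space and $e>0$. Thus $\gamma$ vanishes in $H^e_E(\CQ_k,\OO_{\CQ_k})$. Applying $\epsilon$ contradicts Lemma~\ref{lemma:survive}(2).

\smallskip\noindent\emph{Mixed characteristic.}
Here $\CQ$ is integral of dimension $e+1$, and is proper and birational over $\Spec R$. Let $\CQ^+$ be its absolute integral closure, with structure sheaf $\OO^+$, and write $E$ also for the preimage of $z$ in $\CQ^+$. Bhatt's theorem \cite{Bh}, in the form \cite[Corollary 3.7]{BM}, states that $H^i_E(\CQ^+,L^{-1})=0$ for $i<\dim\CQ$ if $L$ is a line bundle on $\CQ$ that is big and semiample over $R$. The trivial bundle qualifies, since the morphism is birational. Put
\[
H=H^{e+1}_\mm(R),\qquad B=H^{e+1}_E(\CQ^+,\OO^+).
\]
For $0\neq t\in\pi\OO$, write $H[t]$ and $B[t]$ for the $t$-torsion. We obtain
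\begin{equation}\label{eq:CM}
H^{e-1}_E(\CQ^+,\OO^+/t)=0,\quad H^e_E(\CQ^+,\OO^+/t)=B[t],\quad H^e_\mm(R/t)=H[t].
\end{equation}

We first show that $H\to B$ is injective, following Ma and Schwede \cite{MS}. It suffices to consider an element $\eta$ of the kernel lying in $H[\pi]=H^e_\mm(A)$. It dies on the special fiber of a finite cover of $\CQ$, and so on a reduced component $Y'$ of that fiber which is an alteration of $\Spec A$. The same is then true of all $\Fr^j(\eta)$. The map $A\to R\Gamma(Y',\OO_{Y'})$ splits generically, so multiplication by some $b\neq0$ on $A$ factors through it. Hence $b\Fr^j(\eta)=0$ for all $j$, and $\eta=0$. We regard $H$ as a submodule of $B$.

In particular $H\to H^{e+1}_E(\CQ,\OO_\CQ)$ is injective, so by duality the trace map $\Gamma(\CQ,\omega_\CQ)\to\omega_R$ is surjective. By Kempf's criterion, $R[1/p]$ has rational singularities. Thus $R\to R\Gamma(\CQ,\OO_\CQ)$ becomes an isomorphism after inverting $p$, and so multiplication by some $p^N$ on $R\Gamma(\CQ,\OO_\CQ)$ factors through $R$. Replace $\gamma$ by $p^N\gamma$. Then for every $a$, the image of $\gamma$ in $H^e_E(\CQ,\OO_\CQ/p^a)$ comes from an element $\rho_a\in H[p^a]$.

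Let $\gamma_a$ be the image of $\gamma$ in the \'etale cohomology group $H^e_E(\CQ^+_k,\ZZ/p^a)$. The map $\ZZ/p^a\to\OO^+/p^a$ sends $\gamma_a$ to $\rho_a\in B[p^a]$. We prove by induction that $\gamma_a=0$, the case $a=0$ being trivial. If $\gamma_a=0$, then $\gamma_{a+1}$ comes from some $\beta\in H^e_E(\CQ^+_k,\FF_p)$ under $p^a\colon\FF_p\to\ZZ/p^{a+1}$. The corresponding map $\OO^+/p\to\OO^+/p^{a+1}$ induces the inclusion $B[p]\subset B[p^{a+1}]$. So $\rho_{a+1}$ is the image of $\beta$ in $B[p]$. It therefore lies in $H[p]=H^e_\mm(R/p)$ and is fixed by Frobenius.

By \eqref{eq:fixed}, the image of $\rho_{a+1}$ in $H^e_\mm(R/p)/\pi=H^e_\mm(A)$ is zero. Writing $\rho_{a+1}=\pi\eta$, we find
\[
\rho_{a+1}=\Fr^j(\rho_{a+1})=\pi^{p^j}\Fr^j(\eta)=0\qquad\text{for } j\gg0.
\]
By the Artin--Schreier sequence and \eqref{eq:CM}, the map $H^e_E(\CQ^+_k,\FF_p)\to B[p]$ is injective. Hence $\beta=0$ and $\gamma_{a+1}=0$, which completes the induction.

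So all $\rho_a$ vanish, and $\gamma$ is zero in every $H^e_E(\CQ,\OO_\CQ/p^a)$. Applying $\epsilon$ contradicts Lemma~\ref{lemma:survive}(4).

\smallskip\noindent\emph{Equal characteristic $p$.}
$F$-rationality deforms and localizes \cite[Theorem 4.2]{HH}. Applying this to $R\otimes\OO'$ for all finite extensions $\OO'$ of $\OO$, we see that $R$ is $F$-rational, and that the points of $\oX_{\oK}$ over $\Spec R$ lie in the open $F$-rational locus. Baudin \cite[Theorem C]{Ba} proved that an $F$-rational variety over a perfect field is $\QQ_p$-rational. So the geometric fibers of the quasi-resolution $g\colon P\to\oX$ over this locus have the $\QQ_p$-cohomology of a point.

Their reduced $\ZZ_p$-cohomology is killed by a single power of $p$. Indeed, being killed by $p^N$ can be tested on cohomology with coefficients in $\ZZ/p^{N+1}$, so it is a constructible condition, and the constructible topology is compact. Consequently the cone of $\ZZ/p^a\to Rg_*\ZZ/p^a$ on $\Spec R[1/\pi]$ is killed by a power of $p$ that does not depend on $a$.

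Write $\iota$ and $j$ for inclusions of special and generic fibers. After multiplying $\gamma$ by that power of $p$, its image in $H^e_E(\CQ_k,\iota^*Rj_*\ZZ/p^a)$ comes, for every $a$, from the middle term of the exact sequence of \'etale cohomology groups
\[
H^e_\mm(\Spec A,\ZZ/p^a)\to H^e_\mm(\Spec A,\iota^*Rj_*\ZZ/p^a)\to H^{e+1}_\mm(\Spec R,\ZZ/p^a).
\]
Since $A$ and $R$ are Cohen--Macaulay, for $a=1$ the Artin--Schreier sequence identifies the outer terms with $H^e_\mm(A)^{\Fr=1}$ and $H^{e+1}_\mm(R)^{\Fr=1}$. They vanish by \eqref{eq:fixed}, and hence they vanish for all $a$. So $\epsilon(\gamma)$ is zero in every $H^e_{\et}(Z,\ZZ/p^a)$, which contradicts Lemma~\ref{lemma:survive}(3).
\end{proof}

\section{Cohomology of the parameterizing space}\label{sec:main}

Let $X\subset T$ be any closed subvariety of dimension $d$. Let $\oX$ be its closure in $\PP^n$, choose $P\to\oX$ as in Section~\ref{sec:local}, and let $P^\circ$ be the preimage of $X$. Tropicalization gives a proper map $\tau\colon(P^\circ)^{\an}\to\trop(X)$.

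\begin{defn}
Let $X'$ be the normalization of $X_{\oK}$. The \emph{parameterizing space} $\Gamma_X$ is the set of connected components of the fibers of $(X')^{\an}\to\trop(X)$, with the quotient topology. We write $c(X)$ for the least codimension in $\ini_w X$ of a point that is not rational, as $w$ ranges over $\trop(X)\cap\QQ^n$. If there is no such point, we put $c(X)=\infty$.
\end{defn}

The space $\Gamma_X$ is locally compact Hausdorff, and $\Gamma_X\to\trop(X)$ is proper with finite fibers. Since $P^\circ_{\oK}\to X'$ is proper with geometrically connected fibers, $\tau$ factors through a proper map
\[
\kappa\colon(P^\circ)^{\an}\to\Gamma_X
\]
with connected fibers. Pullback along $(X^{\sm})^{\an}\to\Gamma_X$ and Corollary~\ref{cor:berk} define the map $\theta^r$ of the introduction. The morphism $P^\circ\to X$ is a universal homeomorphism over a dense open set, so Lemma~\ref{lemma:transfer}(1) identifies $\theta^r$ with $\kappa^*$.

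\begin{lemma}\label{lemma:cells}
There is a finite rational polyhedral decomposition of $\trop(X)$ such that, on each open cell, the sheaves $R^b\tau_*\QQ$ are locally constant and $\ini_w X$ is constant up to translation and field extension.
\end{lemma}
\begin{proof}
The second condition is provided by a Gr\"obner complex \cite{Gu}. For the first, alter $(P,P\setminus P^\circ)$ to the generic fiber of a strictly semistable pair \cite[6.5]{dJ}. By Lemma~\ref{lemma:transfer}(2), our sheaves are direct summands of the corresponding sheaves for the alteration. There, tropicalization factors through the retraction to the skeleton of the pair. This retraction is proper with contractible fibers, and the skeleton is a finite rational polyhedral complex on whose cells tropicalization is integral affine \cite[\S\S4--5]{GRW1}. The lemma follows.
\end{proof}

Fix a homomorphism $\phi\colon T\to T_0=\GG_m^d$ whose tropicalization is injective on every cell of $\trop(X)$. Then $\phi$ is finite on $X$ and on each $\ini_w X$. Let $S_X\subset X^{\an}$ be the preimage of the set $\RR^d\subset T_0^{\an}$ of Gauss points. It is closed, and it lies over the generic point of $X$. Once $w$ has coordinates in the value group, the points of $S_X$ over $w$ are those that reduce to generic points of $\ini_w X$. Thus $S_X$ is the tropical skeleton of \cite{GRW2}.

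\begin{thm}\label{thm:main}
Let $X\subset T$ be any closed subvariety. The map
\[
\theta^r\colon H^r(\Gamma_X,\QQ_l)\to W_0H^r_{\et}(X^{\sm}_{\oK},\QQ_l)
\]
is an isomorphism for $r<c(X)$ and is injective for $r=c(X)$. If $c(X)\geq2$, then $\theta^r$ is injective for every $r$; in this case $S_X\cong\Gamma_X$, and the points of $\Gamma_X$ over $w$ correspond to the irreducible components of $\ini_w X$.
\end{thm}
\begin{proof}
Let $w\in\trop(X)\cap\QQ^n$. After a finite extension and a translation we may assume that $w=0$. Let $\CX$ be the closure of $X$ in $\PP^n_\OO$. Then $V=\ini_0X$ is open in the special fiber of $\CX$, and $\tau^{-1}(0)=P_V$. By Theorem~\ref{thm:rational}, the complex \eqref{eq:cousin} is zero in the degrees $b$ with $0<b<c(X)$. For these $b$, the stalk of $R^b\tau_*\QQ$ therefore vanishes at $w$.

Every cell in Lemma~\ref{lemma:cells} contains such a $w$. Hence $R^b\tau_*\QQ=0$, and so $R^b\kappa_*\QQ=0$, for $0<b<c(X)$. Since $\kappa_*\QQ=\QQ$, the Leray spectral sequence for $\kappa$ proves the first assertion.

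Now suppose that $c(X)\geq2$. Each $\ini_w X$ is generically smooth, so each of its generic points is the reduction of exactly one point. For $w\in\QQ^n$, the degree one term of \eqref{eq:cousin} vanishes, so restriction gives an isomorphism
\[
H^0(P_V,\QQ)\cong\bigoplus_{z\in V^{(0)}}M_z=\bigoplus_{z\in V^{(0)}}\QQ.
\]
This says that the proper map $S_X\to\Gamma_X$ is bijective over $w$.

By Lemma~\ref{lemma:cells}, the points of $\Gamma_X$ over $\QQ^n$ are dense, so $S_X\to\Gamma_X$ is surjective. The same lemma shows that for every $w$, the number of points of $\Gamma_X$ over $w$ is the number of irreducible components of $\ini_w X$. The latter bounds the number of points of $S_X$ over $w$. Hence $S_X\to\Gamma_X$ is a proper bijection, and so a homeomorphism. As $S_X$ lies over the generic point, it lifts to $(P^\circ)^{\an}$. Thus $\kappa$ has a continuous section, and $\kappa^*$ is injective.
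\end{proof}

\begin{rem}
For sch\"on $X$, the space $S_X$ is the parameterizing complex of Helm and Katz \cite{GRW2}, so Theorem~\ref{thm:main} contains \cite[Theorem 6.1]{HK}. If the initial degenerations are connected and have rational singularities, then $\Gamma_X=\trop(X)$, and $H^r(\trop(X),\QQ_l)\cong W_0H^r_{\et}(X^{\sm}_{\oK},\QQ_l)$ for all $r$. For arbitrary $X$, the kernel and cokernel of $\theta^r$ are controlled by the sheaves $R^b\kappa_*\QQ$, whose stalks are computed by \eqref{eq:cousin}.
\end{rem}

\section{Cohomology of the tropical variety}\label{sec:trop}

For a general sch\"on variety, $\trop(X)$ can have more cohomology than $\Gamma_X$. We now give a condition under which all of it comes from $X$. We replace the section used above by an average over a finite set of points, much as one does for harmonic morphisms of graphs.

\begin{thm}\label{thm:trop}
Suppose that for every $w$, the irreducible components of $\ini_w X$ have proportional tropical cycles. Then
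\[
H^r(\trop(X),\QQ_l)\to W_0H^r_{\et}(X^{\sm}_{\oK},\QQ_l)
\]
is injective for all $r$. This applies in particular if $\trop(X)$ is locally irreducible.
\end{thm}
\begin{proof}
The tropical cycle of a component of $\ini_w X$ is a balanced weighting of the star of $w$, which gives the last assertion.

Extend scalars to a complete algebraically closed field with value group $\RR$ and residue field $k'$. Let $L$ be the normal closure of the function field of $X$ over that of $T_0$, let $G$ be its automorphism group, and let $\widehat X$ be the normalization of $X$ in $L$. Let $S\subset\widehat X^{\an}$ be the preimage of $\RR^d\subset T_0^{\an}$, so that $S/G=\RR^d$. The map $q\colon S\to\trop(X)$ is proper and surjective with finite fibers, and it factors through $(X^{\sm})^{\an}$. It is therefore enough to split $\QQ\to q_*\QQ$. For a locally constant function $u$ on the preimage of an open set, let $\bar u(w)$ be the mean of $u$ on $q^{-1}(w)$. We show that $\bar u$ is locally constant.

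After a translation we may work near $w=0$. Fix $s\in q^{-1}(0)$, with stabilizer $D\subset G$, and let $G_0=\{\sigma\in G: q(\sigma s)=0\}$. We claim that for $s'\in S$ near $s$,
\begin{equation}\label{eq:claim}
\text{the multiset }\{q(\sigma\delta s')\}_{\delta\in D}\text{ is independent of }\sigma\in G_0.
\end{equation}
Granting this, let $w'\in\trop(X)$ be near $0$, and choose $s'$ near $s$ with the same image as $w'$ in $\RR^d$. Then $\bar u(w')$ is the mean of $u(\sigma s')$ over those $\sigma\in G$ with $q(\sigma s')=w'$. By continuity these $\sigma$ lie in $G_0$ and satisfy $u(\sigma s')=u(\sigma s)$. By \eqref{eq:claim}, each coset $\sigma D\subset G_0$ contains the same number of them. Hence $\bar u(w')=\bar u(0)$.

To prove \eqref{eq:claim}, fix a character $\chi$ of $T$. For $\sigma\in G_0$, the point $\sigma s$ reduces to the generic point of a component $Y_\sigma$ of $\ini_0X$. The residue field of $L$ at $s$ is a normal extension of $k'(T_0)$, and $D$ surjects onto its automorphism group. Let $\mu$ be its inseparable degree, and put
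\[
f_\sigma(\lambda)=\prod_{\delta\in D}\bigl(\lambda-(\sigma\delta)^*\chi\bigr)^\mu.
\]
The reduction $\bar f_\sigma$ of $f_\sigma$ at $s$ is then a power of the minimal polynomial of $\chi|_{Y_\sigma}$ over $k'(T_0)$. It lies in $k'[T_0][\lambda]$, and its divisor on $T_0\times\GG_m$ is proportional to $(\phi,\chi)_*[Y_\sigma]$. Tropicalization commutes with pushforward \cite{ST,Gu}, so by our hypothesis the Newton polytopes of the $\bar f_\sigma$ agree up to scaling and translation. These polynomials are monic of the same degree with nonzero constant term, so their Newton polytopes are equal.

Lift $\bar f_\sigma$ to a Laurent polynomial $g_\sigma$ with the same monomials. At $s$, the nonzero $\lambda$-coefficients of $g_\sigma$ have valuation zero, while those of $f_\sigma-g_\sigma$ have positive valuation. So $f_\sigma$ and $g_\sigma$ have the same Newton polygon at every $s'$ near $s$. Since $s'$ lies over a Gauss point, the Newton polygon of $g_\sigma$ at $s'$ is determined by the Newton polytope of $\bar f_\sigma$. Hence the valuations $\langle\chi,q(\sigma\delta s')\rangle$ of the roots form a multiset that is independent of $\sigma$.

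Finally, $\prod_{\delta}(\lambda-\langle\chi,q(\sigma\delta s')\rangle)$ is a polynomial of degree at most $|D|$ in $\chi$. It is thus determined by its values at a fixed finite set of characters, and it determines the multiset in \eqref{eq:claim}. This proves the claim.
\end{proof}

\section{Monodromy}\label{sec:monodromy}

The bound on Betti numbers needs only the extreme case of the weight-monodromy conjecture. This case is surely familiar to experts, and we include the short argument. We write $N$ for the monodromy operator and omit Tate twists.

\begin{prop}\label{prop:extreme}
For every smooth variety $V$ and every $r$, the map
\[
N^r\colon\Gr^W_{2r}H^r_{\et}(V_{\oK},\QQ_l)\to W_0H^r_{\et}(V_{\oK},\QQ_l)
\]
is surjective.
\end{prop}
\begin{proof}
The assertion passes to Galois equivariant direct summands. Suppose first that $V$ is projective of dimension at most $r$. By alteration we may assume that it has a strictly semistable model, with dual complex $\Delta$. If $\dim V<r$, the target is zero. If $\dim V=r$, then as in \cite[7.4]{HK} the map is $H_r(\Delta,\QQ_l)\to H^r(\Delta,\QQ_l)$, induced by the standard inner product on $r$-chains. This product is positive definite on rational cycles, so the map is bijective.

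If $V$ is projective of dimension greater than $r$, the hard Lefschetz theorem makes its $H^r$ a direct summand of the $H^r$ of a smooth $r$-dimensional linear section. By Corollary~\ref{cor:berk}, the assertion then holds for open subsets of smooth projective varieties. Any smooth $V$ has an alteration of this kind, and its cohomology is a direct summand of that of the alteration.
\end{proof}

\begin{cor}\label{cor:bound}
Let $V$ be any smooth variety birational to $X$. If $c(X)\geq2$, then
\[
b_r(\Gamma_X)\leq\frac{1}{r+1}\,b_r(V)\qquad\text{for all }r.
\]
Under the hypothesis of Theorem~\ref{thm:trop}, the same bound holds for $b_r(\trop(X))$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:extreme}, each of the $r+1$ spaces $\Gr^W_{2j}H^r_{\et}(V_{\oK},\QQ_l)$ with $0\leq j\leq r$ surjects onto $W_0H^r_{\et}(V_{\oK},\QQ_l)$. Now apply Theorems~\ref{thm:main} and~\ref{thm:trop}.
\end{proof}

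If $V$ can be taken to be a smooth complete intersection of ample divisors in a smooth projective toric variety, then $W_0H^r_{\et}(V_{\oK},\QQ_l)=0$ for $0<r<d$, as in \cite[6.3]{HK}. The Betti numbers in Corollary~\ref{cor:bound} then vanish in this range.

\section{Examples}\label{sec:examples}

We show that the results above are sharp. All examples are defined over $\QQ((\pi))$. We repeatedly use the fact that $H^d(\Gamma_X,\QQ)$ surjects onto $H^d$ of any closed subset, because $\Gamma_X$ has cohomological dimension $d$.

\begin{ex}\label{ex:surj}
Let $c\geq1$ and $m>c+1$, and let $\oX\subset\PP^{c+1}$ be the smooth hypersurface with affine equation
\[
x_0x_1\cdots x_c+x_0^m+\dots+x_c^m=\pi.
\]
Its Newton subdivision is the star subdivision of a simplex at the interior point $(1,\dots,1)$. Every initial form has affinely independent exponents, so the intersection of $\oX$ with the coordinate torus is sch\"on. The edges through the interior point are primitive, so the initial forms that contain $x_0\cdots x_c$ and some other monomial are irreducible. The parameterizing complex therefore contains the $c$-sphere that bounds the region dual to $(1,\dots,1)$. Hence $W_0H^c_{\et}(\oX_{\oK},\QQ_l)\neq0$.

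The special fiber of $\oX$ is singular only at the origin. Now let $X\subset\GG_m^{c+1}$ be the complement in $\oX$ of $c+2$ general hyperplanes defined over $\QQ$. Then $\ini_0X$ is integral with one singular point, and all other initial degenerations are smooth, so $c(X)\geq c$. The space $\Gamma_X$ is the cone over the dual complex of the normal crossings boundary, so it is contractible. Thus $\theta^c$ is not surjective, and $c(X)=c$ by Theorem~\ref{thm:main}. Products with tori give such examples in every dimension $d\geq c$.
\end{ex}

\begin{ex}\label{ex:inj}
The quartic
\[
\Pi=(1+x)(1+y)(2+x+y+z)(1+\pi z)
\]
has a triple point at $o=(-1,-1,0)$, which lies outside the torus. Let $H$ be a general quartic over $\QQ$ with a triple point at $o$, and let $X\subset\GG_m^3$ be defined by $\Pi+\pi^mH=0$, with $m$ large. By Bertini's theorem $X$ is smooth and irreducible. It is rational by projection from $o$, so $W_0H^2_{\et}(X_{\oK},\QQ_l)=0$.

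Consider the three-dimensional polytope $Q\subset\RR^3$ defined by
\[
1\leq|x|\leq|z|,\qquad 1\leq|y|\leq|z|,\qquad |z|\leq|\pi|^{-1}.
\]
For $w\in\partial Q$, the scheme $\ini_w X$ is cut out by $\ini_w\Pi$. It is a nonempty union of distinct planes, chosen from $1+x$, $1+y$, $1+z$ and at most one of
\[
x+z,\qquad y+z,\qquad x+y+z,\qquad 2+x+y+z.
\]
Any two of the chosen planes meet in the torus. Thus $\ini_w X$ is reduced and connected, and so the fiber of $X^{\an}$ over $w$ is connected. It follows that $\Gamma_X$ contains the sphere $\partial Q$. Hence $H^2(\Gamma_X,\QQ)\neq0$, the map $\theta^2$ is not injective, and the bound of Corollary~\ref{cor:bound} fails for $V=\PP^2$.

For any $w$, the initial form of our equation is $\ini_w\Pi$, $\ini_wH$, or a general member of the pencil that they span. The first two are reduced on the torus, and so is the third by Bertini's theorem. Hence $c(X)\geq1$, and $c(X)=1$ by Theorem~\ref{thm:main}.
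\end{ex}

\begin{ex}\label{ex:sharp}
Fix $r\geq1$, and define $X_m\subset\GG_m^{2r+2}$ by
\[
x_i=1-y_i^m\quad(0\leq i\leq r),\qquad x_0\cdots x_r=\pi.
\]
The curve $x=1-y^m$ is sch\"on, and where $x$ has positive valuation its initial degeneration is $\GG_m\times\mu_m$. At any point of $\trop(X_m)$ some $x_i$ has positive valuation, and the last equation eliminates that coordinate. Hence $X_m$ is sch\"on. Over the simplex where all $|x_i|\leq1$ and all $|y_i|=1$, the space $\Gamma_{X_m}$ is the join of $r+1$ copies of $\mu_m$. Therefore $b_r(\Gamma_{X_m})\geq(m-1)^{r+1}$.

The variety $X_1$ is the complement in $\GG_m^r$ of the $r+1$ translated subtori $x_i=1$. Any $r$ of these meet in one point and they have no common point, so $X_1$ has Euler characteristic $(-1)^r(r+1)$. The coordinates $y_i$ embed $X_1$ as a closed subvariety of $\GG_m^{r+1}$, and $X_m$ is its preimage under the $m$th power map. Working over $\CC$, the cohomology of $X_m$ is thus the sum of the cohomology groups of $X_1$ twisted by the $m^{r+1}$ characters of $\mu_m^{r+1}$.

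These groups have bounded dimension. By generic vanishing \cite{GL}, they are concentrated in degree $r$ for all characters outside a fixed proper closed subset of the character torus, and hence for all but $O(m^r)$ of them. We conclude that
\[
b_r(X_m)=(r+1)m^{r+1}+O(m^r).
\]
So the constant $1/(r+1)$ in Corollary~\ref{cor:bound} cannot be lowered, even for sch\"on varieties.
\end{ex}

\begin{thebibliography}{KKMS}
\bibitem[ABW]{ABW} D. Arapura, P. Bakhtary and J. W{\l}odarczyk, \emph{Weights on cohomology, invariants of singularities, and dual complexes}, Math. Ann. 357 (2013).
\bibitem[Ba]{Ba} J. Baudin, \emph{A Grauert--Riemenschneider vanishing theorem for Witt canonical sheaves}, arXiv:2506.14647.
\bibitem[Be1]{Be1} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem[Be2]{Be2} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).
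\bibitem[Be3]{Be3} V. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. 137 (1999).
\bibitem[Be4]{Be4} V. Berkovich, \emph{An analog of Tate's conjecture over local and finitely generated fields}, Int. Math. Res. Not. (2000).
\bibitem[Bh]{Bh} B. Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.
\bibitem[BM+]{BM} B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).
\bibitem[CK]{CK} K. \v{C}esnavi\v{c}ius and T. Koshikawa, \emph{The $A_{\inf}$-cohomology in the semistable case}, Compos. Math. 155 (2019).
\bibitem[dFKX]{dFKX} T. de Fernex, J. Koll\'ar and C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).
\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
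\bibitem[dJvdP]{dJvdP} A. J. de Jong and M. van der Put, \emph{\'Etale cohomology of rigid analytic spaces}, Doc. Math. 1 (1996).
\bibitem[El]{El} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978).
\bibitem[GL]{GL} O. Gabber and F. Loeser, \emph{Faisceaux pervers $l$-adiques sur un tore}, Duke Math. J. 83 (1996).
\bibitem[Gu]{Gu} W. Gubler, \emph{A guide to tropicalizations}, Contemp. Math. 589 (2013).
\bibitem[GRW1]{GRW1} W. Gubler, J. Rabinoff and A. Werner, \emph{Skeletons and tropicalizations}, Adv. Math. 294 (2016).
\bibitem[GRW2]{GRW2} W. Gubler, J. Rabinoff and A. Werner, \emph{Tropical skeletons}, Ann. Inst. Fourier 67 (2017).
\bibitem[Ha]{Ha} P. Hacking, \emph{The homology of tropical varieties}, Collect. Math. 59 (2008).
\bibitem[HK]{HK} D. Helm and E. Katz, \emph{Monodromy filtrations and the topology of tropical varieties}, Canad. J. Math. 64 (2012); arXiv:0804.3651.
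\bibitem[HSWW]{HSWW} S. Hiatt, C. Simpson, B. Wang and C. Wu, \emph{Topology and Euler characteristics of tropical varieties}, arXiv:2606.10817.
\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. 346 (1994).
\bibitem[HyK]{HyK} O. Hyodo and K. Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque 223 (1994).
\bibitem[Il]{Il} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).
\bibitem[KS]{KS} E. Katz and A. Stapledon, \emph{Tropical geometry and the motivic nearby fiber}, Compos. Math. 148 (2012).
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[KLSV]{KLSV} J. Koll\'ar, R. Laza, G. Sacc\`a and C. Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018).
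\bibitem[MS]{MS} L. Ma and K. Schwede, \emph{Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras}, Duke Math. J. 170 (2021).
\bibitem[Mu]{Mu} T. Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. 12 (2025).
\bibitem[Na]{Na} Y. Nakkajima, \emph{$p$-adic weight spectral sequences of log varieties}, J. Math. Sci. Univ. Tokyo 12 (2005).
\bibitem[NX]{NX} J. Nicaise and C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. 138 (2016).
\bibitem[Sc]{Sc} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).
\bibitem[Sm]{Sm} K. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997).
\bibitem[ST]{ST} B. Sturmfels and J. Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008).
\end{thebibliography}

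\end{document}
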